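\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\GMMS}{\mathrm{GMMS}}
\newcommand{\EFL}{\mathrm{EFL}}
\newcommand{\EFX}{\mathrm{EFX}}
\newcommand{\EFone}{\mathrm{EF1}}
\newcommand{\Pass}{\textsc{Pass}}

\begin{document}
\title{{\bfseries Groupwise Maximin Fairness without Envy Cycles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barman, Biswas, Krishnamurthy, and Narahari proved that, under additive valuations, indivisible goods can be allocated in polynomial time so that every agent receives at least half of her groupwise maximin share ($\GMMS$). We give a simpler proof of this theorem, which uses no envy graph.

The agents stand in a fixed line, along which sets of goods are passed. Each agent keeps the better of the set she holds and the set she is handed, and passes on the other. Sets that leave the line are merged in pairs and sent through again. The analysis of this procedure rests on one invariant, and a standard counting argument completes the proof. The algorithm performs $O(nm)$ operations for $n$ agents and $m$ goods, which is linear in the number of input values.
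\end{abstract}

\section{Introduction}

When goods are indivisible, envy freeness and proportionality may be unattainable, and fairness has to be measured against a weaker standard. A prominent one is the \emph{maximin share} of Budish~\cite{Bud11}: the value an agent can secure by splitting the goods into one bundle per agent and taking the worst bundle. Barman, Biswas, Krishnamurthy, and Narahari~\cite{BBKN18} proposed applying this test within every group of agents, to the goods that the group has received. The resulting notion is the \emph{groupwise maximin share guarantee} ($\GMMS$).

Even the ordinary maximin share cannot always be given to all agents~\cite{PW14}, so approximation is necessary. The main theorem of~\cite{BBKN18} states that, under additive valuations, a $1/2$-$\GMMS$ allocation always exists and can be computed in polynomial time. Most of the work in its proof goes into finding an allocation with little envy. This is done with the envy-cycle elimination method of Lipton et al.~\cite{LMMS04}, which repeatedly rotates bundles along cycles until some agent is envied by nobody.

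This paper avoids the search for such an agent. If sets of goods enter a line of agents at the front and only move toward the back, then whatever reaches the last agent has already been turned down by all the others. So the last agent is never envied, and neither is any set that she discards. We build bundles only by merging two such sets.

\subsection{Our Contributions}

We give a short, self-contained proof of the theorem of~\cite{BBKN18} at full strength: all goods are allocated, zero values and ties are allowed, and the algorithm is deterministic and polynomial.
\begin{enumerate}
\item \emph{A simpler construction.} The simplest earlier proof we know lets each agent pick one favorite good and then runs envy-cycle elimination (see Section~\ref{sec:related}). Written out in full, it needs the initial picking round, the envy graph, a cycle whenever the graph has no source, the rotation of bundles, a proof that the rotations terminate, and an invariant about the last good added to each bundle. We replace all of these by one compare-and-swap loop and one invariant: no agent envies an agent behind her.
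\item \emph{A linear number of operations.} The algorithm reads the goods once, in any order, and makes exactly $2nm$ comparisons. Its loops have fixed lengths, so termination needs no argument.
\end{enumerate}
The step from bounded envy to maximin shares (Lemma~\ref{lem:count}) is not new. It is the argument of~\cite{BBKN18}, which we prove in a condensed form.

\subsection{Related Work}\label{sec:related}

Barman et al.~\cite{BBKN18} compute an allocation that is \emph{envy-free up to one less-preferred good} ($\EFL$), and show that such allocations are $1/2$-$\GMMS$. Feige and Fine~\cite{FF26} record a short argument that one greedy round followed by envy-cycle elimination gives $\EFL$. Together with the second step of~\cite{BBKN18}, this is the earlier proof referred to above. Huang and Teh~\cite{HT26} maintain related guarantees as goods arrive online, also using envy-cycle elimination.

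Better factors are known, through longer arguments. Amanatidis et al.~\cite{AMN20} obtained $4/7$-$\GMMS$ in polynomial time, and Chaudhury et al.~\cite{CKMS21} independently did so in pseudo-polynomial time. More recently, Amanatidis et al.~\cite{AKMS26} reached $(\sqrt5-1)/2$ in polynomial time. All three algorithms eliminate envy cycles. We do not improve on their factors.

Our construction is closest in spirit to that of Chaudhury et al.~\cite{CKMS21}, and two of its ingredients appear there: an agent may trade her bundle for unallocated goods that she prefers, and an unenvied remainder is finally given to an unenvied agent. A fixed priority order is the idea behind serial dictatorship, and a single pass resembles a step of insertion sort. What we have not found in earlier work is the combination of such passes with pairwise merging of the discarded sets, which makes the envy graph unnecessary. The counting step rests on the fact that removing one agent and one good cannot lower a maximin share; see Bouveret and Lema\^{\i}tre~\cite{BL16}.

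\section{Preliminaries and Notation}

Let $[n]=\{1,\dots,n\}$ be the agents and $[m]=\{1,\dots,m\}$ the goods. Agent $i$ has a value $v_i(g)\ge0$ for each good $g$, and $v_i(S)=\sum_{g\in S}v_i(g)$ for $S\subseteq[m]$. Write $\Pi_k(S)$ for the set of partitions of $S$ into $k$ parts, which may be empty. An \emph{allocation} is a partition $(A_1,\dots,A_n)\in\Pi_n([m])$, in which agent $i$ receives the \emph{bundle} $A_i$. The $k$-maximin share of agent $i$ for $S$ is
\[
\mu_i^k(S):=\max_{(P_1,\dots,P_k)\in\Pi_k(S)}\ \min_{\ell\in[k]}\ v_i(P_\ell).
\]

\begin{definition}[Approximate $\GMMS$ Allocation~\cite{BBKN18}]
An allocation $(A_1,\dots,A_n)$ is $\alpha$-$\GMMS$ if, for every group $J\subseteq[n]$ and every agent $i\in J$,
\[
v_i(A_i)\ \ge\ \alpha\,\mu_i^{|J|}\Big(\bigcup_{j\in J}A_j\Big).
\]
\end{definition}

We use only the following bound on envy.

\begin{definition}[$2$-Bounded Allocation]
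An allocation $(A_1,\dots,A_n)$ is \emph{$2$-bounded} if $v_i(A_j)\le2v_i(A_i)$ for all agents $i,j$ with $|A_j|\ge2$.
\end{definition}

\section{An Approximation Algorithm for GMMS}

\begin{theorem}\label{thm:main}
For any nonnegative additive valuations, a $1/2$-$\GMMS$ allocation exists and can be computed in polynomial time, using $O(nm)$ additions and comparisons.
\end{theorem}

The proof has two steps. Section~\ref{sec:exist} constructs a $2$-bounded allocation, and Section~\ref{sec:count} shows that every such allocation is $1/2$-$\GMMS$.

\subsection{Existence of 2-Bounded Allocations}\label{sec:exist}

\begin{lemma}\label{lem:line}
Algorithm~\ref{alg:line} returns a $2$-bounded allocation. It runs in polynomial time, using $O(nm)$ additions and comparisons.
\end{lemma}

\begin{algorithm}[ht]
\caption{Finding a $2$-Bounded Allocation}\label{alg:line}
\textbf{Subroutine} $\Pass(P)$: for $i=1,\dots,n$ in turn, swap the sets $P$ and $A_i$ if $v_i(P)>v_i(A_i)$. Then return $P$.
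\smallskip
\begin{algorithmic}[1]
\STATE Set $A_1,\dots,A_n$ and $R$ to $\emptyset$.
\FOR{$g=1,\dots,m$}
\STATE $Q\leftarrow\Pass(\{g\})$
\STATE $R\leftarrow\Pass(Q\cup R)$ \label{step:merge}
\ENDFOR
\STATE $A_n\leftarrow A_n\cup R$ \label{step:last}
\STATE Return $(A_1,\dots,A_n)$.
\end{algorithmic}
\end{algorithm}

\begin{proof}
After iteration $g$, the sets $A_1,\dots,A_n,R$ partition $\{1,\dots,g\}$, so the output is an allocation.

Call a set $X$ of goods \emph{unenvied} if $v_i(X)\le v_i(A_i)$ for every agent $i$. No step lowers any $v_i(A_i)$, so an unenvied set stays unenvied. We claim that every call to $\Pass$ returns an unenvied set and preserves the following property, which holds initially:
\begin{equation}\label{eq:inv}
v_i(A_i)\ge v_i(A_j)\qquad\text{whenever } i<j.
\end{equation}
Indeed, just after her turn, agent $i$ values $A_i$ at least as much as each of $P,A_{i+1},\dots,A_n$. For $P$ this is the swap rule. For the other sets it follows from~\eqref{eq:inv}, since the call has not yet touched them. The remaining turns only permute $P,A_{i+1},\dots,A_n$, which proves the claim.

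Hence $Q$ and $R$ are always unenvied and, by~\eqref{eq:inv}, so is $A_n$ just before Step~\ref{step:last}. Goods are put together only in Steps~\ref{step:merge} and~\ref{step:last}, and swaps move sets intact. So every final bundle with at least two goods is the union of two unenvied sets, and each agent $i$ values it at no more than $2v_i(A_i)$.

For the running time, store each set as a linked list together with its $n$ values. There are $2m$ passes of $n$ comparisons each, and $m+1$ unions of $n$ additions each. Every value computed is a sum of at most $m$ input values, so it has polynomial bit length when the input is rational.
\end{proof}

\subsection{2-Boundedness Implies Approximate GMMS}\label{sec:count}

\begin{lemma}\label{lem:count}
Every $2$-bounded allocation is $1/2$-$\GMMS$.
\end{lemma}

\begin{proof}
Fix a group $J$ of $k$ agents, an agent $i\in J$, and any partition of $\bigcup_{j\in J}A_j$ into $k$ parts. We must find a part that $i$ values at no more than $2v_i(A_i)$.

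Suppose that exactly $t$ of the bundles $A_j$, $j\in J$, satisfy $v_i(A_j)>2v_i(A_i)$. Each of them consists of a single good, and $t<k$ because $A_i$ is not among them. These $t$ goods meet at most $t$ parts, so some $k-t$ parts lie within the union of the other $k-t$ bundles. That union is worth at most $(k-t)\cdot2v_i(A_i)$ to agent $i$. Hence one of these $k-t$ parts is worth at most $2v_i(A_i)$ to her.
\end{proof}

Theorem~\ref{thm:main} follows by applying Lemma~\ref{lem:count} to the allocation of Lemma~\ref{lem:line}.

\section{Conclusion and Future Work}

A fixed order of the agents and pairwise merging suffice for the $1/2$-$\GMMS$ theorem. The proof of $2$-boundedness uses only that each $v_i$ is monotone and subadditive, with $v_i(\emptyset)=0$. For such valuations, the same $2nm$ comparisons therefore yield $v_i(A_i)\ge\frac12v_i(A_j\setminus\{g\})$ for all $i,j$ and all $g\in A_j$. This is the $1/2$-$\EFX$ guarantee, established by Plaut and Roughgarden~\cite{PR20} and achieved in polynomial time by Chan et al.~\cite{CCLW19}.

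The algorithm of~\cite{BBKN18} also ensures envy freeness up to one good ($\EFone$). That property is not part of the theorem, and Algorithm~\ref{alg:line} does not provide it: with two agents and six goods of unit value, it returns bundles of sizes two and four. It would be interesting to know whether an equally simple procedure can add $\EFone$, or can guarantee a constant factor above $1/2$.

\end{document}
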